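# A Short Proof That It Suffices to Decode the Interference or Treat It as Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Gaussian channel in which one user is disturbed by finitely many interfering users, each transmitting from a random Gaussian codebook of fixed rate. Motahari and Khandani showed that capacity is attained by a Gaussian codebook and a receiver that decodes some interferers and treats the others as noise. We give a short proof of this theorem. The main step bounds the entropy of the total interference from below, at all rates, by one application of Jensen's inequality. The converse then follows from Fano's inequality and the maximum entropy property of the Gaussian distribution. It covers every code of the intended user, including codes designed for the realized interfering codebooks. It uses no entropy power inequality, broadcast channel, submodularity, or induction.

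## I. Introduction

Interference drawn from a codebook can be less harmful than noise of the same power, because the receiver may be able to identify it. The simplest way to exploit this is to decode some interferers and treat the rest as noise. Motahari and Khandani [1, Theorem 5] proved that no strategy does better when the interferers use random Gaussian codebooks.

The difficulty lies in the converse. In [1], the interferers are divided into three classes by submodular minimization. One class is removed using the worst-case property of Gaussian noise. The others are arranged recursively into the layers of a degraded Gaussian broadcast channel, whose capacity region supplies a contradiction.

Baccelli, El Gamal, and Tse [2] gave another converse for networks with Gaussian codebooks. They remove a maximal decodable set and show that the remaining interference has asymptotically Gaussian entropy. This takes an induction on the number of users, a study of the faces of multiple access regions, and the entropy power inequality. Their argument also covers certain deterministic codes, which we do not consider. Bandemer, El Gamal, and Kim [3] treat finite alphabets when all users, including the intended one, use random codes. Their argument uses typical sequences, and it too examines the signal left after a maximal set of messages is recovered.

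Our converse never asks which interferers can be decoded. We average the density of the interference over the codewords that were not sent. The average is bounded by a sum with one Gaussian term for each subset of interferers, and the largest term determines the entropy. This one calculation replaces the broadcast construction of [1] and the induction of [2].

The ingredients have precedents. Combining Fano's inequality with the entropy of the interference is the plan of [2] and [3], and the key lemma of [3] is a finite-alphabet counterpart of our entropy bound. Applying Jensen's inequality to the unsent codewords is a technique from channel resolvability. We follow Hou and Kramer [4], who use it for one codebook with rate above the mutual information. Splitting by subsets of users is standard in multiple access resolvability [5], [6]. Achievability uses Shannon's threshold test [7] with non-unique decoding, as in [2], [3]. Our contribution is to run the Jensen calculation at arbitrary rates and to observe that the theorem needs nothing else of substance.

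The paper is organized as follows. Section II gives the model. Section III identifies the rate computed in [1], and Section IV shows that it is achievable. Section V proves the converse. Section VI shows how to evaluate the capacity, and Section VII concludes.

*Notations:* Logarithms are natural, and $\gamma(x)=\frac12\ln(1+x)$. The set of interferers is $J=\{2,\dots,M\}$. For $A\subseteq J$, we write $\overline A=J\setminus A$ and $R(A)=\sum_{i\in A}R_i$, and similarly $P(A)$ and $\mathbf X(A)$. Bold letters denote vectors in $\mathbb R^n$. The density of $\mathcal N(0,sI_n)$ is $\varphi_s$.

## II. Preliminaries

### A. System Model

Over a block of length $n$, the receiver observes

$$\mathbf Y=\mathbf X_1+\mathbf V,\qquad \mathbf V=\mathbf X(J)+\mathbf Z, \tag{1}$$

where $\mathbf Z\sim\mathcal N(0,NI_n)$ and $N>0$. Interferer $i$ has rate $R_i\ge0$ and power $P_i>0$. Its codebook consists of $L_i=\lceil e^{nR_i}\rceil$ independent vectors $\mathbf x_i(k)\sim\mathcal N(0,P_iI_n)$, and it sends $\mathbf X_i=\mathbf x_i(m_i)$ for a uniform message $m_i$. The interfering codebooks, all messages, and the noise are independent. We write $\mathcal C$ for the collection of interfering codebooks and put $L_A=\prod_{i\in A}L_i$.

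A code for user 1 consists of $L_1$ codewords of average energy at most $nP_1$, where $P_1>0$, and a decoder for the uniform message $m_1$. Both may depend on $\mathcal C$. Its error probability $\varepsilon$ is computed for the given $\mathcal C$.

A rate $R_1$ is *achievable* if there are codes with $L_1\ge e^{nR_1}$ whose error probability, averaged over $\mathcal C$, tends to zero. The capacity is the supremum of the achievable rates.

### B. Standard Facts

Besides Jensen's inequality, Markov's inequality, and the weak law of large numbers, we use three textbook facts (see [8] for the first two).

1) *Fano's inequality:* If a message $m$, uniform on $L$ values, is recovered from $\mathbf Y$ with error probability $\varepsilon$, then $(1-\varepsilon)\ln L-\ln2\le I(m;\mathbf Y)$.

2) *Maximum entropy:* If $\mathbf W$ has a density and $\mathbb E\|\mathbf W-\mathbb E\mathbf W\|^2\le ns$, then $h(\mathbf W)\le\frac n2\ln(2\pi es)$.

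3) *Gaussian convolution:* If $\mathbf G\sim\mathcal N(0,tI_n)$, then $\mathbb E\,\varphi_s(\mathbf v-\mathbf G)=\varphi_{s+t}(\mathbf v)$ for every $\mathbf v$.

## III. Maximum Decodable Subset

In this section, we recall the rate of [1] and rewrite it. For $S\subseteq J$, let

$$C(S)=\min_{U\subseteq S}\left\{\gamma\!\left(\frac{P_1+P(U)}{N+P(\overline S)}\right)-R(U)\right\}. \tag{2}$$

A set $S$ is called *decodable* if

$$\gamma\!\left(\frac{P(U)}{N+P(\overline S)}\right)-R(U)\ge0\qquad\text{for all }U\subseteq S. \tag{3}$$

The *maximum decodable subset* is the decodable set that contains all the others.

Algorithm 1 of [1] starts from $S=J$. It repeatedly deletes from $S$ a smallest set $U$ minimizing the left side of (3), and it stops when that set is empty. Algorithm 2 of [1] outputs $C(S)$ for the resulting $S$. The theorem to be proved is that this output is the capacity.

For $s>0$, define

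$$F_s(A)=R(A)+\tfrac12\ln\!\big(2\pi e\,(s+P(\overline A))\big),\qquad F_s^*=\min_{A\subseteq J}F_s(A).$$

Thus $F_s(A)$ charges each user in $A$ its rate and counts the other users as Gaussian noise. For $U\subseteq S$ and $t\ge0$, the definition gives

$$\gamma\!\left(\frac{t+P(U)}{N+P(\overline S)}\right)-R(U)=F_{N+t}(S\setminus U)-F_N(S). \tag{4}$$

**Lemma 1.** *The set $S$ returned by Algorithm 1 of [1] minimizes $F_N$, and it is the maximum decodable subset.*

*Proof.* By (4) with $t=0$, the first step replaces $J$ by a minimizer $S$ of $F_N$ of largest cardinality. By (4) again, this $S$ satisfies (3), with equality at $U=\emptyset$. Hence the algorithm stops.

Let $A$ be decodable and put $T=A\setminus S$. Then

$$R(T)\le\gamma\!\left(\frac{P(T)}{N+P(\overline A)}\right)\le\gamma\!\left(\frac{P(T)}{N+P(\overline{S\cup A})}\right).$$

By (4), this says $F_N(S\cup A)\le F_N(S)$. Since $S$ is a largest minimizer, $A\subseteq S$. ∎

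Only the first assertion of the lemma is needed to prove that the algorithm's output is the capacity.

## IV. An Achievable Rate

The following argument is standard and is included for completeness.

**Proposition 1.** *For any $S\subseteq J$, every rate $0\le R_1<C(S)$ is achievable with a Gaussian codebook and a receiver that treats the users in $\overline S$ as noise.*

*Proof.* Choose $0<P'<P_1$ so that $R_1<C(S)$ still holds with $P'$ in place of $P_1$. Draw $L_1=\lceil e^{nR_1}\rceil$ independent codewords $\mathbf x_1(k)\sim\mathcal N(0,P'I_n)$.

Put $\sigma^2=N+P(\overline S)$. For an index tuple $k=(k_i)_{i\in S\cup\{1\}}$ and a set $U\subseteq S$, define

$$\Lambda_U(k)=\frac{\varphi_{\sigma^2}\big(\mathbf Y-\mathbf x_1(k_1)-\sum_{i\in S}\mathbf x_i(k_i)\big)}{\varphi_{\sigma^2+P'+P(U)}\big(\mathbf Y-\sum_{i\in S\setminus U}\mathbf x_i(k_i)\big)}.$$

The tuple *passes* if $\Lambda_U(k)\ge nL_1L_U$ for all $U\subseteq S$. The receiver outputs $k_1$ from any passing tuple. We average over all codebooks.

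For the transmitted tuple, each density is evaluated at a Gaussian vector having that density. By the law of large numbers,

$$\tfrac1n\ln\Lambda_U\to\gamma\big((P'+P(U))/\sigma^2\big)>R_1+R(U)$$

in probability. So this tuple passes with probability tending to one.

Now take a tuple with $k_1\ne m_1$, and let $U=\{i\in S:k_i\ne m_i\}$. Its unsent codewords are independent of $\mathbf Y$ and of the sent codewords, so Gaussian convolution gives $\mathbb E\Lambda_U(k)=1$. By Markov's inequality, it passes with probability at most $1/(nL_1L_U)$. There are at most $L_1L_U$ such tuples for each $U$. Hence the probability that any of them passes is at most $2^{|S|}/n$.

Finally, let the transmitter send $\mathbf 0$ in place of any codeword of energy above $nP_1$. This enforces the power constraint for every codeword. Since $P'<P_1$, it adds only $o(1)$ to the error probability. ∎

## V. Capacity of the Channel

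The converse rests on the following lemma. We write $h_{\mathcal C}$ and $I_{\mathcal C}$ for entropy and mutual information with the interfering codebooks held fixed.

**Lemma 2.** *There is a function $D(\mathcal C)\ge0$ such that*

$$h_{\mathcal C}(\mathbf V)\ge nF_N^*-D(\mathcal C)\qquad\text{and}\qquad\mathbb ED\le2^{M-1}\big(\ln2+\sqrt{n/2}\,\big).$$

*Proof.* Given $\mathcal C$, the density of $\mathbf V$ is

$$q(\mathbf v)=\frac1{L_J}\sum_{k}\varphi_N\Big(\mathbf v-\sum_{i\in J}\mathbf x_i(k_i)\Big),$$

where $k$ runs over all message tuples of the interferers. Set

$$D(\mathcal C)=\mathbb E\big[\ln\big(1+e^{nF_N^*}q(\mathbf V)\big)\,\big|\,\mathcal C\big].$$

The first inequality holds because $h_{\mathcal C}(\mathbf V)=-\mathbb E[\ln q(\mathbf V)\mid\mathcal C]$.

For the second, condition on the interferers' messages, their sent codewords, and the noise. Call this information $\mathcal G$. It determines $\mathbf V$, while the unsent codewords remain independent Gaussians.

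At most $L_{\overline A}$ tuples $k$ agree with the sent tuple exactly on a given set $A$. By Gaussian convolution, the corresponding summands in $q(\mathbf V)$ each have conditional mean $\varphi_{N+P(\overline A)}(\mathbf V-\mathbf X(A))$. Therefore,

$$\mathbb E[q(\mathbf V)\mid\mathcal G]\le\sum_{A\subseteq J}\frac{\varphi_{N+P(\overline A)}\big(\mathbf X(\overline A)+\mathbf Z\big)}{L_A}\le\sum_{A\subseteq J}e^{-nF_N(A)}\,e^{(n-\chi_A)/2}, \tag{5}$$

where $\chi_A=\|\mathbf X(\overline A)+\mathbf Z\|^2/(N+P(\overline A))$. The last step writes out the Gaussian density and uses $L_A\ge e^{nR(A)}$.

Unconditionally, each $\chi_A$ is chi-squared with $n$ degrees of freedom. It has mean $n$ and variance $2n$, so $\mathbb E|n-\chi_A|\le\sqrt{2n}$. Hence,

$$
\begin{aligned}
\mathbb ED&\overset{(a)}\le\mathbb E\ln\Big(1+\sum_{A\subseteq J}e^{(n-\chi_A)/2}\Big)\\
&\overset{(b)}\le\sum_{A\subseteq J}\Big(\ln2+\tfrac12\,\mathbb E|n-\chi_A|\Big)\le2^{M-1}\big(\ln2+\sqrt{n/2}\,\big).
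\end{aligned}
$$

Here (a) follows from Jensen's inequality given $\mathcal G$, from (5), and from $F_N(A)\ge F_N^*$. Step (b) follows from $1+\sum_Ae^{u_A}\le\prod_A(1+e^{u_A})\le\prod_A2e^{|u_A|}$. ∎

**Theorem 1.** *Let $S$ be the maximum decodable subset, or any other minimizer of $F_N$. The capacity of the channel (1) is*

$$C(S)=F^*_{N+P_1}-F_N^*,$$

*and Gaussian codebooks achieve it. Moreover, for each $\delta>0$, with probability tending to one over $\mathcal C$, every code for user 1 satisfies*

$$(1-\varepsilon)\,\tfrac1n\ln L_1\le C(S)+\delta.$$

*Proof.* Fix $\mathcal C$ and an arbitrary code. Since $\mathbf V$ is independent of $m_1$, Fano's inequality gives

$$(1-\varepsilon)\ln L_1-\ln2\le I_{\mathcal C}(m_1;\mathbf Y)=h_{\mathcal C}(\mathbf Y)-h_{\mathcal C}(\mathbf V). \tag{6}$$

Let $A$ minimize $F_{N+P_1}$, and let $m_A$ denote the messages of the users in $A$. Let $\hat P_i=\frac1{nL_i}\sum_k\|\mathbf x_i(k)\|^2$ be the empirical power of codebook $i$. The transmitted signals and the noise are independent given $\mathcal C$, so their variances add. By maximum entropy,

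$$
\begin{aligned}
h_{\mathcal C}(\mathbf Y)&=I_{\mathcal C}(m_A;\mathbf Y)+h_{\mathcal C}\big(\mathbf X_1+\mathbf X(\overline A)+\mathbf Z\big)\\
&\le\ln L_A+\tfrac n2\ln\!\big(2\pi e\,(N+P_1+\hat P(\overline A))\big).
\end{aligned}\tag{7}
$$

Since $\hat P_i\to P_i$ in probability, the right side of (7), divided by $n$, tends to $F^*_{N+P_1}$ in probability. By Lemma 2 and Markov's inequality, $D/n\to0$ in probability. Thus (6) yields

$$(1-\varepsilon)\,\tfrac1n\ln L_1\le F^*_{N+P_1}-F^*_N+\delta_n(\mathcal C), \tag{8}$$

where $\delta_n$ does not depend on the code and tends to zero in probability.

It follows that

$$\text{capacity}\;\le\;F^*_{N+P_1}-F^*_N\;\le\;\min_{U\subseteq S}F_{N+P_1}(S\setminus U)-F_N(S)\;=\;C(S).$$

The second inequality uses $F_N(S)=F_N^*$, and the equality is (4) with $t=P_1$. Proposition 1 shows that the capacity is at least $C(S)$, so equality holds throughout. The last assertion is then (8). ∎

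The receiver of Proposition 1 outputs only $m_1$, but it can also recover the interferers it does not treat as noise. Take $S$ to be a minimizer of $F_N$ of smallest cardinality. By (4), inequality (3) is then strict for every nonempty $U\subseteq S$. For each such $U$, add a test with the same numerator as $\Lambda_U$, with denominator

$$\varphi_{\sigma^2+P(U)}\Big(\mathbf Y-\mathbf x_1(k_1)-\sum_{i\in S\setminus U}\mathbf x_i(k_i)\Big),$$

and with threshold $nL_U$. The same two estimates show that, with probability tending to one, the transmitted tuple is the only one that passes. Capacity is therefore achieved with every interferer either decoded or treated as noise.

## VI. Application: Evaluating the Capacity

The formula in Theorem 1 can be evaluated without a general submodular minimization routine. We use the standard device of replacing a concave function by its tangent.

**Proposition 2.** *List the interferers in increasing order of $R_i/P_i$. For every $s>0$, some initial segment of this list, possibly empty, minimizes $F_s$.*

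*Proof.* Let $B$ minimize $F_s$, and put $\tau=s+P(\overline B)$. The bound $\ln x\le\ln\tau+(x-\tau)/\tau$ gives

$$F_s(A)\le c+R(A)+\frac{P(\overline A)}{2\tau},$$

where $c$ does not depend on $A$, and equality holds at $A=B$. The right side is minimized by $A=\{i:R_i/P_i\le1/(2\tau)\}$. Hence this set also minimizes $F_s$. ∎

After one sort, each of $F_N^*$ and $F_{N+P_1}^*$ is a minimum of $M$ numbers obtained from running sums. The capacity is thus found in $O(M\log M)$ operations.

**Example 1.** With one interferer, Theorem 1 gives

$$C=\min\Big\{R_2+\gamma\big(\tfrac{P_1}N\big),\ \gamma\big(\tfrac{P_1+P_2}N\big)\Big\}-\min\Big\{R_2,\ \gamma\big(\tfrac{P_2}N\big)\Big\}.$$

This is the Gaussian version of the "min form" in [3]. As $R_2$ increases, the capacity first equals $\gamma(P_1/N)$, then falls with slope $-1$, and finally equals $\gamma(P_1/(N+P_2))$.

## VII. Conclusion

We gave a short proof of the capacity theorem of Motahari and Khandani, valid for any number of interferers and for all rates and powers. Maximum entropy bounds the entropy of the received signal by $nF^*_{N+P_1}$, and Jensen's inequality bounds the entropy of the interference plus noise from below by $nF_N^*$, both up to $o(n)$. The difference of these two minima is the rate obtained by decoding the maximum decodable subset and treating the other users as noise.
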